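\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\let\eps=\varepsilon
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\disc}{disc}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp bounds in a problem of Erd\H os and S\'os on $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are absolute constants $\delta,c>0$ such that, for $3\le k\le\delta n$, every $K_4^-$-free $3$-graph on $n$ vertices has a $k$-vertex subset of density at most $\frac14-c\min\{1,\log(n/k)/k\}$. This is best possible up to the value of $c$, for all such $k$ and $n$. Glebov, Kr\'al' and Volec proved the bound $\frac14+\eps$ for $k\le\delta(\eps)n$. We also prove a stability theorem with linear error, and we show that density $\frac14+\eps$ on all linear-size subsets forces $(1-o(1))\eps\binom n4$ copies of $K_4^-$ as $\eps\to0$, which is asymptotically tight.
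\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem~\cite{Tu} gives the number of edges that forces a clique in a graph. Its extremal graphs have independent sets of linear size, and so do the best known constructions in the classical Tur\'an problems for hypergraphs. Erd\H os and S\'os~\cite{ES} asked what happens if every large set of vertices is required to be dense.

The \emph{density} of a set $U$ of at least three vertices in a $3$-uniform hypergraph ($3$-graph) $H$ is $e(U)/\binom{|U|}3$, where $e(U)$ is the number of edges inside $U$. The \emph{$\delta$-linear density} $d(H,\delta)$ is the least density of such a set with $|U|\ge\delta|V(H)|$. One of the questions of Erd\H os and S\'os concerns $K_4^-$, the $3$-graph with four vertices and three edges. The relevant construction is due to Erd\H os and Hajnal~\cite{EH}.

\begin{example}\label{ex:main}
For a tournament $T$, let $\cyc(T)$ be the $3$-graph formed by its cyclic triples. It is $K_4^-$-free. If $T$ is a random tournament and $\delta>0$ is fixed, then $d(\cyc(T),\delta)=1/4+o(1)$ with high probability.
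\end{example}

Using flag algebras, Glebov, Kr\'al' and Volec proved that the value $1/4$ is optimal.

\begin{theorem}[{\cite[Theorem 3]{GKV}}]\label{thm:gkv}
Given $\eps>0$, one can choose $\delta>0$ so that all sufficiently large $K_4^-$-free $3$-graphs $H$ satisfy $d(H,\delta)<1/4+\eps$.
\end{theorem}

Reiher, R\"odl and Schacht~\cite{RRS} found a proof by hypergraph regularity, which also gives an ordered version, and Lamaison~\cite{La} found a proof by palettes. The analogous threshold has since been determined for large stars~\cite{LW} and for the tetrahedron~\cite{KKLLSW,Bu}, among other $3$-graphs. In all these statements $\delta$ depends on $\eps$, so none of them identifies the threshold for any fixed $\delta$.

Our main result shows that in Theorem~\ref{thm:gkv} one can take $\delta$ to be an absolute constant and $\eps$ to be negative, and it determines the optimal order of $\eps$ at every smaller scale. Let $f(n,k)$ be the largest $d$ for which there is a $K_4^-$-free $3$-graph on $n$ vertices whose $k$-vertex subsets all have density at least $d$.

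\begin{theorem}\label{thm:main}
There are absolute constants $\delta_0,c>0$ such that for all integers $n$ and $k$ with $3\le k\le\delta_0n$,
\[
c\min\Big\{1,\frac{\log(n/k)}k\Big\}\;\le\;\frac14-f(n,k)\;\le\;135\min\Big\{1,\frac{\log(n/k)}k\Big\}.
\]
In particular, every sufficiently large $3$-graph $H$ with $d(H,\delta_0/2)\ge1/4$ contains $K_4^-$.
\end{theorem}

The main ingredient is a stability theorem with linear error. For an $n$-vertex $3$-graph $H$, let $\kappa(H)$ be the number of (not necessarily induced) copies of $K_4^-$ divided by $\binom n4$. For a tournament $T$ on $V$, let $s_X(v)$ be the number of out-neighbours of $v$ in $X$ minus the number of its in-neighbours in $X$, and set
\[
q(T)=\max_{X\subseteq V}\sum_{v\in V}s_X(v)^2 .
\]
The condition $q(T)=o(n^3)$ is quasirandomness in the sense of Chung and Graham~\cite{CG}. We identify a $3$-graph with its edge set.

\begin{theorem}\label{thm:stab}
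There are absolute constants $\delta_1>0$ and $C\ge1$ with the following property. If $\Delta\ge0$ and $H$ is a $3$-graph on $n\ge4$ vertices with $d(H,\delta_1)\ge1/4-\Delta$, then some tournament $T$ on $V(H)$ satisfies
\[
|H\triangle\cyc(T)|+q(T)\le C\Big(\Delta+\kappa(H)+\frac1n\Big)n^3 .
\]
\end{theorem}

We also determine asymptotically how many copies of $K_4^-$ are forced just above the threshold. The coefficient $1$ in the next theorem is optimal (see Example~\ref{ex:add}).

\begin{theorem}\label{thm:count}
For every $\eta>0$ there is $\gamma>0$ such that the following holds for all $\eps\in(0,\gamma]$. Every $3$-graph $H$ on $n\ge1/(\gamma^2\eps)$ vertices with $d(H,\gamma\eps)\ge1/4+\eps$ contains at least $(1-\eta)\eps\binom n4$ copies of $K_4^-$.
\end{theorem}

Our proofs start from Theorem~\ref{thm:gkv} and from the uniqueness of the extremal limit~\cite{GKV,Vo}, whose proof is computer assisted. We need no further computer assistance. Since we argue by compactness, we do not obtain numerical values of $\delta_0$ and $c$. The closest earlier work in spirit is that of Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV}, who used closeness to Example~\ref{ex:main} to obtain exact results on the codegree threshold of $K_4^-$.

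\section{Limits and tournaments}

Let $(H_i)$ be a sequence of $3$-graphs whose orders $n=n_i$ tend to infinity. Its \emph{lower density} is $\lim_{\delta\to0}\liminf_{i\to\infty}d(H_i,\delta)$. It is \emph{convergent} if the induced density of each fixed $3$-graph in $H_i$ converges. We quote two results.

\begin{theorem}[{\cite[Theorem 8]{GKV}, proved in \cite{Vo}}]\label{thm:unique}
In a convergent sequence of $K_4^-$-free $3$-graphs with lower density $1/4$, every $3$-graph has the same limiting induced density as in $\cyc(T)$ for random tournaments $T$.
\end{theorem}

\begin{theorem}[R\"odl and Schacht~\cite{RS}]\label{thm:removal}
Let $\mathcal P$ be a class of $3$-graphs closed under isomorphism and induced subgraphs. If the induced density in $H_i$ of each $3$-graph outside $\mathcal P$ tends to zero, then $H_i$ can be turned into a member of $\mathcal P$ by changing $o(n^3)$ triples.
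\end{theorem}

\begin{cor}\label{cor:weak}
If $(H_i)$ has lower density at least $1/4$ and $\kappa(H_i)\to0$, then along a subsequence there are tournaments $T_i$ with $|H_i\triangle\cyc(T_i)|=o(n^3)$.
\end{cor}

\begin{proof}
Changing $o(n^3)$ triples does not affect the lower density, so by Theorem~\ref{thm:removal} we may assume that each $H_i$ is $K_4^-$-free. Pass to a convergent subsequence. Its lower density is exactly $1/4$ by Theorem~\ref{thm:gkv}. Theorem~\ref{thm:unique} now allows us to apply Theorem~\ref{thm:removal} to the class of all $3$-graphs $\cyc(T)$.
\end{proof}

Let $T$ be a tournament on a set $V$ of $n\ge4$ vertices, and write $q=q(T)$ and $s=s_V$. Put $S(u,v)=1$ if $u\to v$, $S(u,v)=-1$ if $v\to u$, and $S(u,u)=0$, so that $s_X(v)=\sum_{x\in X}S(v,x)$. With $N^+(u)$ and $N^-(u)$ denoting the out- and in-neighbourhood of $u$, define
\begin{equation}\label{eq:gamma}
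\Gamma(u,v)=\sum_{w\in V}S(u,w)S(v,w)=s_{N^+(u)}(v)-s_{N^-(u)}(v).
\end{equation}
An arc $u\to v$ splits the other vertices into four sets $Q_j=Q_j(uv)$:
\begin{align*}
Q_1&=\{w: v\to w\to u\}, & Q_2&=\{w: u\to w\to v\},\\
Q_3&=N^+(u)\cap N^+(v), & Q_4&=N^-(u)\cap N^-(v).
\end{align*}
The triple $uvw$ is cyclic exactly when $w\in Q_1$. We collect some elementary facts; the first is the classical formula from~\cite{KB}.

\begin{lem}\label{lem:tour}
The following statements hold.
\begin{itemize}
\item[(a)] The number of cyclic triples in $U\subseteq V$ is $\frac14\binom{|U|}3+\frac14\binom{|U|}2-\frac18\sum_{v\in U}s_U(v)^2$.
\item[(b)] For disjoint $X,Y\subseteq V$, the number of arcs from $X$ to $Y$ differs from $\frac12|X||Y|$ by at most $\frac12\sqrt{nq}$.
\item[(c)] For every $u$, we have $\sum_v\Gamma(u,v)^2\le4q$.
\item[(d)] For every arc $u\to v$, we have $|Q_3|-|Q_4|=\frac12(s(u)+s(v))$, and each $|Q_j|$ differs from $n/4$ by at most $\frac14(|s(u)|+|s(v)|+|\Gamma(u,v)|)+1$.
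\item[(e)] We have $q\le20q_0$, where $q_0=\max_{|U|\ge n/4}\sum_{v\in U}s_U(v)^2$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), count the transitive triples by their sources. The difference in (b) is $\frac12\sum_{x\in X}s_Y(x)$, which we bound by the Cauchy--Schwarz inequality. Part (c) follows from~\eqref{eq:gamma}, and (d) follows by expanding $|Q_j|=\frac14\sum_{w\ne u,v}(1\pm S(u,w))(1\pm S(v,w))$.

For (e), call $X$ \emph{medium} if $n/4\le|X|\le3n/4$. For medium $X$, using $s_X=s_V-s_{V\setminus X}$ at the vertices outside $X$ gives $\sum_{v\in V}s_X(v)^2\le q_0+4q_0$. Any other set is a disjoint union of two medium sets or a difference of two nested medium sets, so the triangle inequality completes the proof.
\end{proof}

\section{Structure of the paper and sketch of the proof}

We compare $H$ with a nearby $3$-graph $\cyc(T)$, as in the stability method of Simonovits~\cite{Si}. Usually one shows next that no small perturbation of the extremal structure gains edges. Here this is false. Take a regular quasirandom tournament $T$ on $t$ vertices, blow up $\cyc(T)$ evenly, and place in each part the $K_4^-$-free $3$-graph of density $2/7+o(1)$ due to Frankl and F\"uredi~\cite{FF}. The result is $K_4^-$-free and has density $\frac14+\frac1{28t^2}+o(1)$. For large $t$, it is arbitrarily close to the $3$-graph of a quasirandom tournament.

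We show instead that any such gain is small compared with the parameter $q$ of the nearby tournament, while by Lemma~\ref{lem:tour}(a) and (e) some large subset loses an amount proportional to $q$. Section~\ref{sec:proof} has three steps.

\begin{itemize}
\item In Step 1, we count the copies of $K_4^-$ created by non-cyclic edges of $H$ at a triple, at a pair and at a vertex.
\item In Step 2, we combine these counts to prove Theorem~\ref{thm:stab}. It follows that a lower bound on the density of large subsets controls the edge counts of all subsets from both sides, with only a constant-factor loss.
\item In Step 3, we show that triangle-free links force these edge counts to fluctuate by a logarithmic factor more than Step 2 permits at density $1/4$. This gives Theorem~\ref{thm:main}.
\end{itemize}

Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}, and Section~\ref{sec:concl} contains further remarks.

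\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:stab}}\label{sec:proof}

\subsection{Deriving the local inequalities}

Let $H$ be a $3$-graph and $T$ a tournament on the same $n$ vertices. Call the triples in $H\setminus\cyc(T)$ \emph{surplus edges} and those in $\cyc(T)\setminus H$ \emph{missing triples}. Their numbers are $b$ and $m$, respectively. We write $b(v),m(v)$ and $b(uv),m(uv)$ for the numbers of those containing a given vertex or pair.

Let $K$ be the number of copies of $K_4^-$ in $H$, and let $K(v)$ count those containing $v$. Let $K^*(uv)$ count the copies that have at least one surplus edge and in which every surplus edge contains both $u$ and $v$. Then $\sum_vK(v)=4K$ and $\sum_{uv}K^*(uv)\le3K$.

\begin{lem}\label{lem:triple}
Let $xyz$ be a surplus edge with $x\to y\to z$ and $x\to z$. At least $|Q_1(xz)|-m(xy)-m(xz)-m(yz)$ copies of $K_4^-$ have $xyz$ as their only surplus edge.
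\end{lem}

\begin{proof}
Let $z\to w\to x$. Then $wxz$ is cyclic. Moreover, $wxy$ is cyclic if $y\to w$, and $wyz$ is cyclic if $w\to y$. So $w$ yields a required copy unless one of these two cyclic triples is missing.
\end{proof}

For an arc $u\to v$, put $Y_j=\{y\in Q_j(uv):uvy\in H\}$. Thus $b(uv)=|Y_2|+|Y_3|+|Y_4|$ and $m(uv)=|Q_1|-|Y_1|$.

\begin{lem}\label{lem:pair}
For every arc $u\to v$,
\begin{multline*}
K^*(uv)\ge|Y_1||Y_2|+\tfrac12|Y_3|\big(|Y_1|+|Y_2|+|Q_4|\big)+\tfrac12|Y_4|\big(|Y_1|+|Y_2|+|Q_3|\big)\\
-\sqrt{nq}-2m(u)-2m(v).
\end{multline*}
\end{lem}

\begin{proof}
Consider the ordered pairs $(y,z)$ of the following three kinds:
\begin{itemize}
\item $y\in Y_2$ and $z\in Y_1$;
\item $y\in Y_3$, $z\in Y_1\cup Y_2\cup Q_4$ and $y\to z$;
\item $y\in Y_4$, $z\in Y_1\cup Y_2\cup Q_3$ and $z\to y$.
\end{itemize}
By Lemma~\ref{lem:tour}(b), their number is at least the sum of the first three terms of the bound minus $\sqrt{nq}$. In each case $uvy$ is a surplus edge.

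If $z\in Y_1\cup Y_2$, then one of $uyz$ and $vyz$ is cyclic, and we take it together with $uvy$ and $uvz$. If $z\in Q_3\cup Q_4$, then both $uyz$ and $vyz$ are cyclic, and we take them together with $uvy$. Different pairs give different sets of three triples. Each set is counted by $K^*(uv)$ unless $uyz$ or $vyz$ is missing, and a missing triple spoils at most two ordered pairs.
\end{proof}

\begin{lem}\label{lem:vertex}
Suppose that $T$ minimizes $b$ among all tournaments on $V(H)$. Then $|Y_1|\ge|Y_2|$ for every arc, and every vertex $v$ satisfies
\[
b(v)^2\le n\big(2K(v)+6m+n\sqrt{nq}\big).
\]
\end{lem}

\begin{proof}
Reversing an arc changes $b$ by $|Y_1|-|Y_2|$, which proves the first assertion.

For $x\ne v$, let $A_x=\{y\in N^+(x):vxy\in H\}$ and $B_x=\{y\in N^-(x):vxy\in H\}$. Reorient the arcs at $v$ so that $v\to x$ exactly when $|A_x|\ge|B_x|$. An edge $vxy$ with $x\to y$ has $y\in A_x$ and $x\in B_y$, and it is now cyclic unless $|A_x|<|B_x|$ or $|B_y|\le|A_y|$. By the minimality of $T$,
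\[
b(v)\le\sum_x\min\{|A_x|,|B_x|\}\le\Big(n\sum_x|A_x||B_x|\Big)^{1/2}.
\]
If $y\in A_x$, $z\in B_x$ and $y\to z$, then $xyz$ is cyclic. It is either missing or forms a copy of $K_4^-$ with $vxy$ and $vxz$. Each copy arises at most once and each missing triple at most three times. Lemma~\ref{lem:tour}(b) therefore gives $\sum_x\frac12(|A_x||B_x|-\sqrt{nq})\le K(v)+3m$.
\end{proof}

\subsection{Proving linear stability}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose that for every $i$ the statement with $\delta_1=1/i$ and $C=i$ fails for some $H=H_i$ and $\Delta=\Delta_i$. We suppress the index, take $i$ large, and use asymptotic notation for $i\to\infty$. Put $\rho=\Delta+\kappa(H)+1/n$, and choose $T$ minimizing $b$. Then
\begin{equation}\label{eq:contra}
i\rho n^3<b+m+q\le2n^3 .
\end{equation}
Hence $\rho\to0$. By Corollary~\ref{cor:weak}, we may pass to a subsequence on which $b=o(n^3)$.

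Let $|U|\ge n/4$, and let $m_U$ count the missing triples in $U$. Since $e(U)\ge(\frac14-\Delta)\binom{|U|}3$, Lemma~\ref{lem:tour}(a) gives
\[
8m_U+\sum_{v\in U}s_U(v)^2\le8b+2\rho n^3 .
\]
The case $U=V(H)$ bounds $m$, and Lemma~\ref{lem:tour}(e) bounds $q$. Together,
\begin{equation}\label{eq:mq}
m+q\le200(b+\rho n^3)=o(n^3).
\end{equation}

Set $\eta=10^{-5}$ and $\xi=\eta^2/60$. Call a vertex $v$ \emph{exceptional} if $|s(v)|>\xi n$ or $m(v)>\xi n^2$. There are at most $3(m+q)/(\xi^2n^2)$ such vertices. Call a pair $uv$ \emph{marked} if $m(uv)\ge n/30$ or $|\Gamma(u,v)|\ge n/10$. By Lemma~\ref{lem:tour}(c), there are at most $(90m+200q)/n$ such pairs. We split the surplus edges into three groups.

\emph{Edges with an exceptional vertex.} By Lemma~\ref{lem:vertex}, \eqref{eq:mq} and the AM--GM inequality, uniformly in $v$,
\[
b(v)\le\sqrt{2nK(v)}+o(n^2)\le\eta\xi^2n^2+O(K(v)/n).
\]
So this group has size at most $3\eta(m+q)+O(K/n)$.

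\emph{Other edges with a marked pair.} Let $u\to v$, with neither vertex exceptional. We have $|Y_1|\ge|Y_2|$, and Lemma~\ref{lem:tour}(d) gives $|Q_4|\ge|Y_3|-\xi n$ and $|Q_3|\ge|Y_4|-\xi n$. By Lemma~\ref{lem:pair},
\[
K^*(uv)\ge\tfrac12\big(|Y_2|^2+|Y_3|^2+|Y_4|^2\big)-5\xi n^2\ge\frac{b(uv)^2}6-\frac{\eta^2n^2}{12}.
\]
If $b(uv)\ge\eta n$, the right side is at least $\eta n\,b(uv)/12$. In any case, $b(uv)\le\eta n+12K^*(uv)/(\eta n)$. Summing over the marked pairs of non-exceptional vertices bounds this group by $200\eta(m+q)+O(K/n)$.

\emph{The remaining edges.} Each pair in such an edge has $|Q_1|\ge n/5$ by Lemma~\ref{lem:tour}(d). By Lemma~\ref{lem:triple}, the edge is the only surplus edge of at least $n/10$ copies of $K_4^-$. So this group has size at most $10K/n$.

Adding the three bounds, and using \eqref{eq:mq} and $K\le\rho n^4$, we get
\[
b\le203\eta(m+q)+O(K/n)\le b/2+O(\rho n^3).
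\]
Thus $b=O(\rho n^3)$. Then $m+q=O(\rho n^3)$ by~\eqref{eq:mq}, which contradicts~\eqref{eq:contra}.
\end{proof}

Write $\disc(U)=e(U)-\frac14\binom{|U|}3$. By Lemma~\ref{lem:tour}(a), for every tournament on $V(H)$ and every set $U$,
\begin{equation}\label{eq:disc}
|\disc(U)|\le b+m+q+n^2 .
\end{equation}
Theorem~\ref{thm:stab} thus has the following consequence.

\begin{cor}\label{cor:disc}
Under the assumptions of Theorem~\ref{thm:stab}, every $U\subseteq V(H)$ satisfies $|\disc(U)|\le2C(\Delta+\kappa(H)+1/n)n^3$.
\end{cor}

\subsection{The final step}

The next lemma adapts an idea of Erd\H os and Spencer from graph discrepancy~\cite[Chapter 7]{ESp}: make a random choice on a small set, and then select the vertices that are unusually biased towards it. A large independent set in a link lets us use the bias twice, which gives a factor $\ell$ in place of $\sqrt\ell$.

\begin{lem}\label{lem:fluct}
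Let $\ell\ge2$ and $h\ge10\ell$ be integers. Every $K_4^-$-free $3$-graph $H$ on at least $2^{\ell+1}h$ vertices has a set $U$ with $|U|\le2h$ and $|\disc(U)|\ge10^{-5}\ell h^2$.
\end{lem}

\begin{proof}
Let $D=\max_{|U|\le2h}|\disc(U)|$. Put $g(xyz)=3/4$ for edges and $g(xyz)=-1/4$ for non-edges. Fix a set $W$ of $h$ vertices. For $v\notin W$ and $\sigma\in\{-1,1\}^W$, let
\[
\Phi_v(\sigma)=\sum_{\{x,y\}\subseteq W}g(vxy)\sigma_x\sigma_y .
\]
We claim that for every $\sigma$ and every set $B$ of at most $h$ vertices outside $W$,
\begin{equation}\label{eq:polar}
\Big|\sum_{v\in B}\Phi_v(\sigma)\Big|\le16D .
\end{equation}
For $t\in[-1,1]$, let $W_t$ contain each $x\in W$ independently with probability $(1+t\sigma_x)/2$. Both $\E\disc(W_t)$ and $\E\disc(W_t\cup B)$ are polynomials $p(t)$ of degree at most three with $|p|\le D$ on $[-1,1]$. The coefficient of $t^2$ in such a polynomial is $\frac12(p(1)+p(-1))-p(0)$, so its absolute value is at most $2D$. The two coefficients differ by $\frac14\sum_{v\in B}\Phi_v(\sigma)$, which proves~\eqref{eq:polar}.

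For $v\notin W$, let $L_v$ be the graph on $W$ whose edges are the pairs $xy$ with $vxy\in H$. It is triangle-free. If $h$ of these graphs have density below $1/5$, then \eqref{eq:polar} with $\sigma\equiv1$ gives $16D\ge\frac h{20}\binom h2$, and we are done. Otherwise there is a set $Z$ of $2^\ell h$ vertices $v$ for which $L_v$ has density at least $1/5$.

For $v\in Z$, some neighbourhood in $L_v$ is an independent set of size at least $(h-1)/5$. Let $r$ be the largest odd integer not exceeding $(h-1)/(5\ell)$, so that $r\ge(h-1)/(15\ell)$. Choose $\ell$ disjoint \emph{blocks} of size $r$ in this independent set.

Now take $\sigma$ uniformly at random. Let $\mathcal E_v$ be the event that $\sigma$ has positive sum on each block of $v$; it has probability $2^{-\ell}$. Conditioned on $\mathcal E_v$, the product $\sigma_x\sigma_y$ has mean zero unless $x$ and $y$ lie in two different blocks. (For two vertices of one block, use the symmetry that negates the block.) Let $R$ be a sum of $r$ independent random signs. H\"older's inequality gives $(\E|R|)^2\ge(\E R^2)^3/\E R^4\ge r/3$. As $L_v$ has no edges between the blocks,
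\[
\E[\Phi_v\mid\mathcal E_v]=-\frac14\binom\ell2(\E|R|)^2\le-\frac{(\ell-1)(h-1)}{360}.
\]
Let $B_\sigma$ be the set of $v\in Z$ for which $\mathcal E_v$ occurs. Its expected size is $h$. Split $B_\sigma$ into at most $1+|B_\sigma|/h$ sets of size at most $h$ and apply~\eqref{eq:polar} to each. This yields
\[
-32D\le\E\sum_{v\in B_\sigma}\Phi_v(\sigma)\le-\frac{h(\ell-1)(h-1)}{360},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix integers $\ell_0\ge32\cdot10^5C$ and $M\ge\max\{1/\delta_1,10\ell_0\}$, and let $\delta_0=2^{-\ell_0}(4M)^{-2}$. Let $H$ be $K_4^-$-free on $n$ vertices, and let $3\le k\le\delta_0n$. Let $\Delta\ge0$ be least such that all $k$-sets have density at least $1/4-\Delta$. By averaging, the same bound holds for all larger sets. Put
\[
h=Mk\qquad\text{and}\qquad\ell=\min\Big\{\Big\lfloor\log_2\frac n{2h}\Big\rfloor,\Big\lfloor\frac h{10}\Big\rfloor\Big\}.
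\]
Our choices ensure that $\ell\ge\ell_0$ and $\ell\ge\frac12\min\{k,\log(n/k)\}$.

Take the set $U$ from Lemma~\ref{lem:fluct} and extend it to a set $U'$ of exactly $2h$ vertices. Since $2h\delta_1\ge k$, Corollary~\ref{cor:disc} applies to $H[U']$ and gives
\[
10^{-5}\ell h^2\le|\disc(U)|\le16C(\Delta h+1)h^2 .
\]
Hence $\Delta h\ge2\ell/\ell_0-1\ge\ell/\ell_0$. In particular $\Delta>0$, so some $k$-set has density exactly $1/4-\Delta$. This proves the first inequality with $c=1/(2M\ell_0)$.

For the second inequality, let $T$ be a random tournament. For a $k$-set $U$ and a unit vector $x\in\mathbb R^U$,
\[
\sum_{v\in U}x_vs_U(v)=\sum_{\{u,v\}\subseteq U}S(u,v)(x_u-x_v),\qquad\sum_{\{u,v\}\subseteq U}(x_u-x_v)^2\le k .
\]
By Hoeffding's inequality, the first sum exceeds $t=k\sqrt{2\log(5en/k)}$ with probability at most $(5en/k)^{-k}$. The unit sphere has a $\frac12$-net of size at most $5^k$, and $\binom nk<(en/k)^k$. So some $T$ satisfies $\sum_{v\in U}s_U(v)^2\le(2t)^2$ for all $k$-sets $U$. By Lemma~\ref{lem:tour}(a) and $\binom k3\ge k^3/27$,
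\[
f(n,k)\ge\frac14-\frac{27\log(5en/k)}k\ge\frac14-\frac{135\log(n/k)}k .
\]
Since also $f(n,k)\ge0$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Suppose that for some $\eta>0$ there is a sequence of counterexamples with $\gamma\to0$. Put $k=\lceil\gamma\eps n\rceil$. Then $\eps\to0$, $k\to\infty$ and $k=o(\eps n)$, and every set of at least $k$ vertices has density at least $1/4+\eps$. Throughout this section, the constants in $O(\cdot)$ are absolute.

Theorem~\ref{thm:stab} with $\Delta=0$ gives a tournament with $b+m+q=O(\eps n^3)$. Delete the $O(\sqrt\eps\,n)$ vertices $v$ for which $b(v)+m(v)+s(v)^2>\sqrt\eps\,n^2$, and reuse all notation for what remains. Deleting vertices does not increase $b$, $m$, $q$ or $K$. So we now have
\begin{equation}\label{eq:clean}
b+m+q=O(\eps n^3),\qquad K\le(1-\eta+o(1))\frac{\eps n^4}{24},
\end{equation}
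and, uniformly in $v$, both $b(v)+m(v)=o(n^2)$ and $s(v)=o(n)$.

Fix a small $\beta>0$. Call a pair $uv$ \emph{irregular} if $|\Gamma(u,v)|\ge\beta^2n$, and \emph{regular} otherwise.

\subsection{Bounding the irregular pairs}

We claim that, far enough in the sequence, each vertex $u$ lies in fewer than $2k$ irregular pairs. Suppose not. By~\eqref{eq:gamma}, there are $X_0\in\{N^+(u),N^-(u)\}$ and a $k$-set $B$ with $|s_{X_0}(v)|\ge\beta^2n/2$ for all $v\in B$. The set $X=X_0\setminus B$ has size $(\frac12+o(1))n$, and it has density $\frac14+o(1)$ by~\eqref{eq:disc}.

For $v\in B$, the cyclic triples $vxy$ with $x,y\in X$ correspond to the arcs from $X\cap N^+(v)$ to $X\cap N^-(v)$. By Lemma~\ref{lem:tour}(b), there are $\frac18(|X|^2-s_X(v)^2)+o(n^2)$ of them. As $b(v)=o(n^2)$, the proportion of pairs in $X$ that form an edge with $v$ is at most $\frac14(1-\beta^4)+o(1)$.

Let $L=\lceil8/\beta^4\rceil$, and let $A$ be a uniformly random subset of $X$ of size $Lk$. Sorting the triples by their intersection with $B$, we get
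\[
\E\disc(A\cup B)\le\Big(-\frac{\beta^4L^2}8+\frac L2+\frac16+o(1)\Big)k^3<0 .
\]
This contradicts the density assumption and proves the claim. Consequently, at most $kn^2=o(\eps n^3)$ triples contain an irregular pair.

\subsection{Counting the copies}

By Lemma~\ref{lem:tour}(d), each set $Q_j$ of a regular pair has size within $\beta^2n$ of $n/4$. Call a regular pair $uv$ \emph{heavy} if $m(uv)\ge\beta n$. There are $O(\eps n^2/\beta)$ heavy pairs, and each vertex lies in $o(n)$ of them. So only $o(\eps n^3)$ triples contain two heavy pairs.

Let $b_0$ count the surplus edges that contain no irregular pair and no heavy pair. By Lemma~\ref{lem:tour}(a), we have $b-m=|H|-|\cyc(T)|\ge\eps\binom n3-n^2/8$. Therefore
\begin{equation}\label{eq:excess}
b_0+\sum_{uv\text{ heavy}}\big(b(uv)-m(uv)\big)\ge(1-o(1))\frac{\eps n^3}6 .
\end{equation}

For $y_1,\dots,y_4\in[0,\frac14]$, with $p=y_1+y_2$ and $r=y_3+y_4$, we have
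\begin{equation}\label{eq:elem}
y_1y_2+\tfrac12r\big(p+\tfrac14\big)\ge\tfrac14\big(p+r-\tfrac14\big).
\end{equation}
Indeed, the difference of the two sides is $y_1y_2+(p-\frac14)(\frac r2-\frac14)$. If $p\le\frac14$, both terms are non-negative. If $p>\frac14$, the difference is at least $(\frac14-y_1)(\frac14-y_2)$.

For a heavy pair, apply \eqref{eq:elem} with $y_j=\min\{|Y_j|/n,\frac14\}$, which is within $\beta^2$ of $|Y_j|/n$. Since $b(uv)-m(uv)=\sum_j|Y_j|-|Q_1|$, Lemma~\ref{lem:pair} gives
\[
K^*(uv)\ge\frac n4\big(b(uv)-m(uv)\big)-O(\beta^2n^2).
\]
A copy counted for two different heavy pairs has an edge containing both, so there are only $o(\eps n^4)$ such copies.

By Lemma~\ref{lem:triple}, each edge counted by $b_0$ is the only surplus edge of at least $(\frac14-4\beta)n$ copies. These copies are not counted for any heavy pair. Using~\eqref{eq:excess}, we conclude that
\[
K\ge\Big(\frac14-4\beta\Big)nb_0+\sum_{uv\text{ heavy}}K^*(uv)-o(\eps n^4)\ge\big(1-O(\beta)-o(1)\big)\frac{\eps n^4}{24}.
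\]
For $\beta$ small in terms of $\eta$, this contradicts~\eqref{eq:clean}.\qed

\section{Concluding remarks and open questions}\label{sec:concl}

The following construction shows that Theorem~\ref{thm:count} is asymptotically tight.

\begin{example}\label{ex:add}
Let $T$ be a random tournament. Form $H$ by adding each transitive triple to $\cyc(T)$ independently with probability $4\eps/3$.
\end{example}

For fixed $\eps$ and $\delta$, with high probability $d(H,\delta)=1/4+\eps+o(1)$. The copies of $K_4^-$ with exactly one added edge are those described in Lemma~\ref{lem:triple}, and there are $(\frac14+o(1))n$ of them for each added edge. Hence $\kappa(H)=\eps+O(\eps^2)+o(1)$.

By~\eqref{eq:disc} with $U=V(H)$, this example also shows that the linear dependence on $\kappa(H)$ in Theorem~\ref{thm:stab} is optimal. Deleting edges of $\cyc(T)$ at random shows the same for $\Delta$.

The order of magnitude in Theorem~\ref{thm:count} persists at the absolute scale $\delta_1$. If $d(H,\delta_1)\ge1/4+\eps$, then Corollary~\ref{cor:disc} with $U=V(H)$ gives $\kappa(H)\ge\eps/(54C)-1/n$.

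We have not determined the largest scale at which the threshold is $1/4$. Some restriction on $k/n$ is needed in Theorem~\ref{thm:main}. The $3$-graph of Frankl and F\"uredi~\cite{FF} on $n=6^j$ vertices is regular, so deleting $n/7$ vertices destroys at most $3/7$ of its edges. All its subsets of size $\lceil6n/7\rceil$ therefore have density at least $7/27-o(1)>1/4$. This suggests the following question.

\begin{question}
Does every $K_4^-$-free $3$-graph on $n$ vertices have a set of $\lfloor n/2\rfloor$ vertices with density at most $1/4+o(1)$?
\end{question}

\end{document}
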